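# Stationary and moving molecules of bubble solitons in planar immiscible condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-dimensional dark-bright solitons ("bubbles") of an immiscible binary Bose-Einstein condensate bind into molecules without a trap or nonlocal interactions. At rest, an energy-minimizing pair of out-of-phase bubbles requires an interspecies coupling $\alpha>3$. For every $\alpha>3$ and large mass there are stationary rings with any even number of bubbles. Motion removes the threshold: for every $\alpha>1$, every mass above the Townes value and every small speed $U\ne0$, two out-of-phase bubbles bind side by side. For $\alpha\le3$ their distance is asymptotic to $(2/\kappa)\ln(1/|U|)$, where $\kappa$ is the decay rate of the bright field. All these molecules are orbitally stable under perturbations that share their symmetry.

***Introduction.*** A soliton molecule is a bound state whose constituents are themselves solitons. Binding needs an attraction that wins at long distance and a repulsion that prevents fusion. This is hard to arrange in the plane with contact interactions: the scalar focusing equation, for instance, has no localized stationary state with a straight nodal line [1].

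Yin *et al.* [2] proposed to build planar molecules from the bubbles of an immiscible mixture. They computed travelling bubbles and saw bound states form in simulated collisions, preferentially for slow bubbles with similar phases. Their evidence is numerical. In this paper we prove that molecules exist in their model, and we find the forces that hold them together. Our molecules are out of phase, so a nodal line keeps the bubbles distinct.

Dark-bright bound states have been studied extensively in one dimension [3]. Single planar bubbles have been observed near the Townes limit, and their mass threshold and mutual Yukawa attraction are derived in Ref. [4]. The rigorous work we know treats single solitons, either in one dimension [5] or without self-interaction of the bright field [6]. Planar molecules have been found numerically in nonlocal media [7].

The closest mathematical precedents are the odd and saddle solutions of the Choquard equation [8]. From them we take the idea of minimizing in a reflection class and comparing with separated solitons. A competition between two decay rates also produces multipulses in quadratic media [9].

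We will show that the condensate supplies two attractions. The first is carried by its density and binds only if $\alpha>3$. The second is carried by its flow, like the classical attraction between bodies moving abreast in an ideal fluid [10], and binds for every $\alpha>1$.

***Physical system and model equations.*** We use the model of Ref. [2] with equal intraspecies couplings and $\alpha>1$:

$$i\psi_t=-\tfrac12\Delta\psi+(|\psi|^2+\alpha|\phi|^2-1)\psi,\qquad i\phi_t=-\tfrac12\Delta\phi+(\alpha|\psi|^2+|\phi|^2)\phi .\tag{1}$$

Here $|\psi|\to1$ and $\phi\to0$ at infinity. A travelling wave $\psi(x-Ut,y)$, $e^{iUx-i(\Lambda+U^2/2)t}\phi(x-Ut,y)$ satisfies

$$iU\psi_x=\tfrac12\Delta\psi+(1-|\psi|^2-\alpha|\phi|^2)\psi,\qquad 0=\tfrac12\Delta\phi+(\Lambda-\alpha|\psi|^2-|\phi|^2)\phi.\tag{2}$$

Put $\kappa=\sqrt{2(\alpha-\Lambda)}$, $\eta=|\psi|^2-1$ and $z=(\psi,\phi)$. The mass and energy are

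$$N=\int|\phi|^2,\qquad E=K+\int V,\qquad K=\tfrac12\int(|\nabla\psi|^2+|\nabla\phi|^2),$$

where $V=\frac12\eta^2+\alpha|\psi|^2|\phi|^2+\frac12|\phi|^4$. We will use

$$V-|\phi|^2=\tfrac12(\eta+|\phi|^2)^2+(\alpha-1)|\psi\phi|^2,\qquad V-\alpha|\phi|^2=\tfrac12(\eta+\alpha|\phi|^2)^2-\tfrac12(\alpha^2-1)|\phi|^4.\tag{3}$$

For $k\ge1$, say that $z$ is of *class $k$* if $\psi$ is even and $\phi$ is odd across each of the $k$ lines through the origin at angles $\ell\pi/k$. Such a pair amounts to an arbitrary pair on the sector $S_k=\{0<\arg<\pi/k\}$ with $\phi=0$ on $\partial S_k$. Class $0$ has no symmetry, and $S_0=\mathbb R^2$. In class $k$ the functionals are integrated over $S_k$, so they are quantities per bubble.

Let $e_k$ be the infimum of $E$ in class $k$ at $N=M$. It suffices to use real pairs with $1-\psi$ and $\phi$ compactly supported. Translating these gives $e_k\le e_1\le e_0$ for $k\ge1$.

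Throughout we fix

$$M>M_T=\frac{\|Q\|_2^2}{2(\alpha^2-1)}\approx\frac{5.85}{\alpha^2-1},$$

where $Q$ is the positive solution of $\Delta Q-Q+Q^3=0$. This is the threshold of Ref. [4]. Take $\phi\propto Q(\lambda\,\cdot)$ of mass $M$ and $\psi^2=1-\alpha\phi^2$. Then (3) gives $E-\alpha M=\frac12\lambda^2M(1-M/M_T)+O(\lambda^4)$, so $e_0<\alpha M$. A filled disc with a wall of unit width gives $e_0\le M+C_\alpha\sqrt M$ for large $M$.

The impulse needs a renormalization, as in Refs. [11,12]. Call $Z=(\nabla\theta,w,\phi)$ a *representation* of $z$ if $\psi=e^{i\theta}(1+w)$ with $\nabla\theta\in L^2\cap L^\infty$ and $w\in H^1$. Set

$$p=\int\big(\eta\,\theta_x+\operatorname{Im}\bar w w_x\big),\qquad F=E-Up .$$

For two representations, $e^{i\theta}-e^{i\theta'}$ is Lipschitz and in $L^2$, so $\theta-\theta'\in 2\pi\mathbb Z+H^1$. The two integrands then differ by an integrable $x$-derivative of an $H^1$ function. Hence $p$ is well defined. We allow $U\neq0$ only in classes $0$ and $1$.

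***Bound states and their stability.*** We first reduce existence and stability to strict inequalities between energies. Write $\|Z\|$ for the norm in $H^2\times H^1\times H^1$ over the plane, and put $G=\int(|\nabla\psi|^2-|\nabla|\psi||^2)$. Constants may depend on $\alpha$, $M$ and $k$, but not on $U$.

**Lemma 1.** *There is $\delta_0>0$ such that every $z$ with $E\le\alpha M$ and $G\le\delta_0$ has a representation with the symmetry of $z$, with $\nabla\theta\in H^\infty$, and with $\|Z\|^2\le CE$. Consequently, for each $B$,*

$$|p|\le C_BE\quad\text{whenever } z \text{ has a representation with }\|Z\|\le B.\tag{4}$$

*Proof.* Let $g=\psi/\max(|\psi|,\frac12)$. Considering separately $|\psi|\ge\frac12$ and $|\psi|<\frac12$ gives

$$|g-\psi|+1-|g|\le C|\eta|,\qquad |\nabla g|\le2(|\nabla\psi|^2-|\nabla|\psi||^2)^{1/2}+C|\eta||\nabla\psi|.$$

Let $\psi_R$ be a radial mollification of $\psi$ at scale $R\geq1$. The $L^1$ Poincaré inequality for $g$ on discs of radius $R$ yields $|\psi_R|\ge1-C\sqrt G-C/R$. Choose $R$ and $\delta_0$ so that this is at least $\frac12$, and put $\theta=\arg\psi_R$. Then $\nabla\theta\in H^\infty$, and

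$$\|\nabla\theta\|_{H^2}+\|\psi-\psi_R\|_2\le C\|\nabla\psi\|_2 .$$

Since $w=e^{-i\theta}(\psi-\psi_R)+|\psi_R|-1$ and $\nabla w=e^{-i\theta}\nabla\psi-i(1+w)\nabla\theta$, we get $\|w\|_{H^1}^2\le CE$. Also $N\le E$ by (3).

Finally, $|p|\le C(\|Z\|^2+\|Z\|^3)$. For (4), apply this to the representation just built if $E$ is small, and to the given one otherwise. ∎

Fix $\delta\in(0,\delta_0/2)$ with $e_0+\delta<\alpha M$, and define

$$\mathcal O_k=\{z\text{ of class }k:\ N=M,\ E<e_k+\delta\},\qquad f_k=\inf_{\mathcal O_k}F .$$

On $\mathcal O_k$ we have $G\le2(E-e_k)$, so Lemma 1 applies and $p$ is bounded. Real nonnegative $\psi$ have $p=0$. Therefore $e_k-C|U|\le f_k\le e_k$, and near-minimizers have $E<e_k+\delta/2$ when $U$ is small.

We call the minimizers for $f_0$ *free bubbles*, and those for $f_k$ with $k\ge1$ *molecules*. The binding energy of a molecule is $2k(f_0-f_k)$. Below, $J_k=\{0,1,k\}\cap[0,k]$.

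**Lemma 2.** *Let $U=0$, or let $k\le1$ and $|U|$ be small. Suppose $f_k\le f_j$ for $j\in J_k$. Every minimizing sequence for $f_k$ has a subsequence and centres $\xi_n\in\overline{S_k}$ such that $z_n(\xi_n+\cdot)$ converges locally, up to a rotation, to a minimizer for some $f_j$ with $j\in J_k$ and $f_j=f_k$. The restrictions of $\nabla\psi_n,\eta_n,\phi_n,\nabla\phi_n$ to $S_k$ converge strongly in $L^2$ after this translation. If $j=k$, the translations preserve the class.*

*Proof.* We use concentration-compactness [13]. First let $z$ be of class $j\in J_k$, with $\|Z\|\le B$ and mass $m\in(0,M]$. We claim that, for $|U|$ small in terms of $B$,

$$F(z)\ge\frac mMf_k,\tag{5}$$

with equality only if $m=M$, $f_j=f_k$ and $z$ is a minimizer for $f_j$.

Put $\tau=M/m$. If $\tau E(z)\ge e_k+\delta$, then (4) gives $\tau F(z)>e_k\ge f_k$. Otherwise let $z_\tau=z(x,y/\tau)$ if $U\ne0$, and $z_\tau=z(\cdot/\sqrt\tau)$ if $U=0$. Then $N(z_\tau)=M$ and $E(z_\tau)\le\tau E(z)$, so $z_\tau\in\mathcal O_j$. Moreover $F(z_\tau)\le\tau F(z)$, strictly if $\tau>1$. This proves the claim.

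Now take bounded representations $Z_n$ of the minimizing sequence. By (3), $\int|\phi_n|^4\ge c>0$. So there are $\xi_n\in\overline{S_k}$ such that $Z_n(\xi_n+\cdot)$ has a weak limit $Z$ with $\phi\ne0$ [13]. After extraction and bounded shifts, one of three cases holds:

- $k=0$ or $\operatorname{dist}(\xi_n,\partial S_k)\to\infty$, and $Z$ is of class $j=0$;
- $\xi_n$ lies on a mirror line, with $|\xi_n|\to\infty$ if $k\ge2$, and $Z$ is of class $j=1$ after a rotation;
- $k\ge2$ and $\xi_n=0$, and $Z$ is of class $j=k$.

The distinct mirror images of $\xi_n$ move apart. Subtract $Z(\cdot-\xi_n)$ and its distinct images from $Z_n$. The remainder $T_n$ is of class $k$, is bounded by a constant independent of $U$, and still has a gradient as its first entry.

The integrands of $E$, $N$ and $p$ are polynomials of degree at most four in $(\nabla\theta,w,\phi,\nabla w,\nabla\phi)$, without constant or linear terms. The only terms quadratic in $(\nabla w,\nabla\phi)$ are $\frac12|\nabla w|^2+\frac12|\nabla\phi|^2$. Weak convergence and local compactness therefore remove all cross terms:

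$$X(Z_n)=X(Z)+X(T_n)+o(1),\qquad X=E,N,p.\tag{6}$$

If $N(Z)<M$, apply (5) to $T_n$ and its strict form to $Z$. This gives $f_k>f_k$, which is absurd. So $N(Z)=M$.

By (4), $F(T_n)\ge\frac12E(T_n)$. Hence $F(Z)=f_k$ and $E(T_n)\to0$, and the equality case of (5) applies. Each nonnegative term of $E$ is lower semicontinuous, and their sum converges. So each term converges, which gives the strong convergence. ∎

To state stability, let $\mathcal D(z,z')$ be the sum of $\|\nabla(\psi-\psi')\|_2$, $\|\eta-\eta'\|_2$, $\|\psi-\psi'\|_{L^2(B_1)}$ and $\|\phi-\phi'\|_{H^1}$. For a solution of (1), put $z(t)=(\psi(t),e^{-iUx}\phi(t))$.

**Proposition.** *In Lemma 2, assume $f_k<f_j$ for all $j\in J_k\setminus\{k\}$. Then the set $\mathcal M_k$ of minimizers is nonempty and orbitally stable in class $k$. That is, given $z_*\in\mathcal M_k$ and $\varepsilon>0$, every solution of class $k$ with $\mathcal D(z(0),z_*)$ small enough stays for all time within $\varepsilon$ of $\mathcal M_k$, modulo translations that preserve the class.*

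*Proof.* Lemma 2 gives existence. The Cauchy problem is treated as for the scalar equation [11]. With $\theta$ from Lemma 1, write $\psi(t)=e^{i\theta}+\tilde\psi(t)$. Then $(\tilde\psi,\phi)$ solves a Schrödinger system whose nonlinearity is a cubic polynomial with smooth bounded coefficients, with an $H^\infty$ source. Kato's theory [14] gives a unique local $H^1$ solution. Approximation by $H^2$ solutions gives conservation of $E$, $N$ and $P=p+\int\operatorname{Im}\bar\phi\phi_x$. The energy bounds $\frac{d}{dt}\|\tilde\psi\|_2$, so the solution is global. Finally, $F(z(t))=E-UP+U^2N/2$ is conserved.

We now follow Cazenave and Lions [15]. Suppose $z_n(0)\to z_*$ in $\mathcal D$. Multiplying $\phi_n$ by constants tending to $1$ makes the mass equal to $M$, at a cost $o(1)$ in the estimates below. The energies converge, and (6) and (4) show that the impulses converge. Thus $F(z_n(t))=f_k+o(1)$.

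While $z_n(t)\in\mathcal O_k$, its energy is below $e_k+\delta/2$. By continuity it never leaves $\mathcal O_k$. Hence $z_n(t_n)$ is a minimizing sequence for any times $t_n$, and Lemma 2 concludes the proof. ∎

Minimizers solve (2) in the whole plane, with $0<\Lambda\le2E/M$. Local elliptic estimates bound all their derivatives, uniformly in $U$. Replacing $\phi$ by $|\phi|$ in $S_k$ and using the strong maximum principle shows that $\phi=v>0$ in $S_k$, up to a constant phase.

***Stationary molecules.*** Let $U=0$. Comparison with $\min(|\psi|,1)$ and the strong maximum principle show that a minimizer has $\psi=u$ with $0<u<1$, up to a constant phase. Differentiating the energy of $(u,\tau^{-1/2}v)(\cdot/\sqrt\tau)$ at $\tau=1$ gives $\int V=\Lambda M$. With (3), this yields

$$e_k=K+\Lambda M,\qquad 1<\Lambda<e_k/M<\alpha.\tag{7}$$

The depletion $h=1-u$ satisfies $-\Delta h+2u(1+u)h=2\alpha uv^2$, so $-\Delta h+4h\ge0$. Also $\Delta v=(\kappa^2+o(1))v$ at infinity. The comparison principle gives, for every $\varepsilon>0$,

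$$h\ge c_\varepsilon e^{-(2+\varepsilon)r},\qquad |v|+|\nabla v|\le C_\varepsilon e^{-(\kappa-\varepsilon)r}.\tag{8}$$

The depletion thus reaches further than the bright field when $\kappa>2$, that is, when $\Lambda<\alpha-2$. This turns out to be the exact condition for binding.

**Theorem 1.** *Let $U=0$ and $M>M_T$.*

*(a) Every molecule of class $1$ has $\Lambda<\alpha-2$. For $1<\alpha\le3$ there is none, and $e_1=e_0$.*

*(b) If a free bubble has $\Lambda<\alpha-2$, then $e_1<e_0$ and molecules of class $1$ exist.*

*(c) Suppose $e_0\le(\alpha-2)M$, which holds for every $\alpha>3$ when $M$ is large. Then $e_k<e_1<e_0$ for all $k\ge2$. For every $k\ge1$ there are molecules with exactly $2k$ bright lobes of alternating sign, and they are orbitally stable in class $k$.*

*Proof.* (a) We use the variables $u\pm v$, which are known to decouple the stationary equations when $\alpha=3$ and $\Lambda=1$ [16]. Let $(u,v)$ be a molecule with $\Lambda\ge\alpha-2$. On $y>0$ put

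$$a=1-u+v,\qquad b=1-u-v .$$

Then $|\nabla u|^2+|\nabla v|^2=\frac12(|\nabla a|^2+|\nabla b|^2)$, and $a=b>0$ on $y=0$. The function $W=V-\Lambda v^2$ becomes

$$W(a,b)=\frac{a^2(2-a)^2+b^2(2-b)^2}4-\frac{\Lambda-1}4(a-b)^2+\frac{\alpha-3}{16}\big[a(2-a)-b(2-b)\big]^2 .$$

Define a pair on the whole plane by

$$(a',b')=\begin{cases}\big(a,\ \min(b,0)\big)(x,y),&y>0,\\ \big(\max(b,0),\ 0\big)(x,-y),&y<0.\end{cases}$$

It is continuous across $y=0$. Its kinetic energy on the plane equals the original one on the half-plane.

Points with $b\le0$ contribute the same potential as before. At points with $b>0$ we have $0<b\le a<2$, and the potential decreases by

$$W(a,b)-W(a,0)-W(b,0)=\frac{ab}2\Big[\Lambda-1-(\alpha-3)\Big(1-\frac a2\Big)\Big(1-\frac b2\Big)\Big].$$

This is positive: for $\alpha\le3$ because $\Lambda>1$, and for $\alpha>3$ because $\Lambda\ge\alpha-2$. The set $\{b>0\}$ has positive measure. Since $\int W=0$ for the molecule, the new pair has $\int V'<\Lambda N'$, and in particular $N'>0$.

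Dilating it to mass $M$ gives

$$e_0\le K+\frac M{N'}\int V'<K+\Lambda M=e_1,$$

contrary to $e_1\le e_0$. So $\Lambda<\alpha-2$, which by (7) forces $\alpha>3$. If $e_1<e_0$, the Proposition provides a molecule. Hence $e_1=e_0$ for $\alpha\le3$.

(b), (c) Let $z$ be a minimizer of class $j\in\{0,1\}$ with $\kappa>2$. If $j=0$, take $k=1$ and translate the origin of $z$ to $(0,L)$. If $j=1$, take any $k\ge2$ and translate it to $(L/\sin(\pi/k),0)$. In both cases that point is at distance $L$ from the new side of $S_k$.

Restrict $z$ to $S_k$, cut $v$ off within unit distance of the new side, and restore the mass by a constant factor. No boundary condition has to be imposed on $u$. The discarded region contains a unit disc at distance $L+O(1)$, and the energy density is at least $h^2/2$. By (8),

$$e_k\le e_j-c_\varepsilon e^{-2(2+\varepsilon)L}+C_\varepsilon e^{-2(\kappa-\varepsilon)L}<e_j$$

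for small $\varepsilon$ and large $L$. This proves (b).

Under the hypothesis of (c), Eq. (7) gives $\kappa>2$ for every minimizer of class $0$ or $1$. Free bubbles exist by Lemma 2. Applying the estimate first with $j=0$ and then with $j=1$ gives the strict inequalities, and the Proposition does the rest. ∎

***Moving molecules.*** Theorem 1 excludes minimizing pairs at rest for the coupling $\alpha=1.2$ used in Ref. [2]. We now show that arbitrarily slow motion binds the pair.

Consider minimizers of class $k\le1$ with $U\to0$. They form minimizing sequences for $e_k$. By Lemma 2, a subsequence converges around $\xi_n$ to a stationary minimizer $(u_*,v_*)$, and $\Lambda\to\Lambda_*\in(1,\alpha)$. The uniform derivative bounds turn the $L^2$ convergence of $\eta$ and $v$ on $S_k$ into uniform convergence.

Define the *centre* of a minimizer to be a maximum point of $v$ in $S_k$. It stays at bounded distance from $\xi_n$. For small $U$ it follows that $|\psi|\ge c>0$, and that $v$ and $\nabla v$ decay exponentially away from the centre in $S_k$, uniformly in $U$.

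We may therefore write $\psi=ue^{i\theta}$ with $u=|\psi|$. Then $p=\int\eta\theta_x$, and the first equation of (2) becomes

$$\nabla\cdot(u^2\nabla\theta)=U\eta_x,\qquad \eta=U\theta_x+\frac{\Delta u}{2u}-\alpha v^2-\tfrac12|\nabla\theta|^2 .\tag{9}$$

Elliptic estimates bound $1-u$ and $v$ in every $H^m$. Testing the continuity equation with $\theta$, and then using elliptic estimates again, gives

$$U\int\eta\theta_x=\int u^2|\nabla\theta|^2,\qquad\|\nabla\theta\|_{H^m}\le C_m|U|.\tag{10}$$

Travelling waves of the scalar equation have a dipolar far field [17]. We need only a lower bound of that type, but it must be uniform in $U$.

**Lemma 3.** *There are $c,L_0>0$ such that, for small $U\ne0$ and $L\ge L_0$,*

$$\int_\Gamma|\nabla\psi|^2dx\ge cU^2L^{-3}.\tag{11}$$

*Here $\Gamma$ is either the horizontal line at distance $L$ below the centre of a free bubble, or the mirror line of a molecule of class $1$ whose centre is at height $L$.*

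*Proof.* Suppose not. Then there is a sequence with $U\to0$, $L\to\infty$ and $\|\nabla\psi\|_{L^2(\Gamma)}=o(|U|L^{-3/2})$. Move the centre to the origin and let $\Pi=\{y>-L\}$. In both cases the limit $(u_*,v_*)$ is a free bubble.

Put $\beta=\sqrt{1-U^2}$ and $A=\operatorname{diag}(\beta^2,1)$. By (9), the divergence-free field $u^2\nabla\theta-U\eta\,\hat x$ equals $A\nabla\theta-U\mathbf J$, where

$$\mathbf J=\Big(\tfrac12\Delta\ln u+\tfrac12|\nabla\ln u|^2-\alpha v^2-\tfrac12|\nabla\theta|^2\Big)\hat x-\frac{\eta\nabla\theta}U .$$

Define real test functions on $\Pi$ by

$$\zeta+i\chi=\frac{4\beta L^2}{x/\beta+i(y+2L)} .$$

They have the following properties:

- $A\nabla\zeta=\beta(\chi_y,-\chi_x)$, by the Cauchy-Riemann equations;
- $\nabla\zeta$ is uniformly bounded and tends locally to $\hat x$;
- $\nabla^2\zeta$ is bounded in $L^2(\Pi)$ and tends uniformly to $0$;
- $\|\zeta\|_{L^2(\Gamma)}+\|\chi\|_{L^2(\Gamma)}\le CL^{3/2}$ and $\|\zeta_x\|_{L^2(\Gamma)}\le CL^{1/2}$.

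Integrate by parts on $\Pi$. There is no contribution from infinity, since $\zeta,\chi=O(1/r)$ and $\nabla\theta,\eta\in L^2$. We obtain

$$\int_\Pi\mathbf J\cdot\nabla\zeta=\frac1U\int_\Gamma(u^2\theta_y\zeta-\beta\theta_x\chi)\,dx=o(1).\tag{12}$$

We now evaluate the left side directly. First,

$$\int_\Pi\zeta_x\Delta\ln u=-\int_\Pi\nabla\zeta_x\cdot\nabla\ln u-\int_\Gamma\zeta_x\frac{u_y}u\,dx=o(1),$$

by the strong $L^2$ convergence of $\nabla u$ and the assumed smallness on $\Gamma$. The term $|\nabla\theta|^2$ contributes $O(U^2)$.

Next, $\eta$ converges in $L^2$ and $\nabla\theta/U$ is bounded in $L^2$. So the last term of $\mathbf J$ contributes $-U^{-1}\int_{S_k}\eta\theta_x+o(1)$, which is at most $o(1)$ by (10). Therefore

$$\limsup\int_\Pi\mathbf J\cdot\nabla\zeta\le\int_{\mathbb R^2}\Big(\tfrac12|\nabla\ln u_*|^2-\alpha v_*^2\Big)=\int_{\mathbb R^2}(u_*^2-1)<0 .$$

The equality comes from integrating the second equation of (9) at $U=0$, using $\ln u_*\in L^2$. This contradicts (12). ∎

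**Theorem 2.** *For every $\alpha>1$ and $M>M_T$ there are $U_0,c>0$ such that, for $0<|U|<U_0$,*

$$f_0-f_1\ge\frac{c\,U^2}{\ln^2|U|}.$$

*Hence there are vortex-free travelling molecules of speed $U$ and total bright mass $2M$, with $\psi$ even in $y$ and with $\phi$ odd in $y$ and positive for $y>0$. They are orbitally stable in class $1$.*

*Proof.* Let $z$ be a free bubble of speed $U$, which exists by Lemma 2, centred at the origin. If $E(z)\ge e_1+\delta/2$, then $f_0\ge e_1+\delta/2-C|U|\ge f_1+\delta/4$, and we are done. So assume $E(z)<e_1+\delta/2$.

Since $u\ge c$ and $U$ is small,

$$|U\eta\theta_x|\le\tfrac12\eta^2+\tfrac14u^2\theta_x^2 .$$

The integrand of $F$ is therefore at least $\frac14|\nabla\psi|^2$ at every point. Integrating (11) over the lines $y=-s$, $s>L$, shows that the region $y<-L$ contributes at least $cU^2/L^2$ to $F$.

Discard this region, cut $v$ off within unit distance of $y=-L$, and restore the mass. These changes to $v$ cost at most $Ce^{-cL}$. After translation and reflection we have an element of $\mathcal O_1$, provided $L$ is large. Thus

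$$f_1\le f_0-cU^2L^{-2}+Ce^{-cL}.$$

Take $L$ to be a large constant times $\ln(1/|U|)$, and apply the Proposition. ∎

For $\alpha=1.2$ the threshold is $M_T\approx13.3$. Theorem 2 thus applies, at small speed, to bubbles with the masses $20$, $40$, $50$ and $80$ considered in Ref. [2].

***Bond length.*** For $\alpha\le3$ the molecule owes its existence to the flow, and it must dissociate as it slows down. Let $L$ be the height of its centre and $d=2L$ its bond length.

**Theorem 3.** *Let $1<\alpha\le3$ and $M>M_T$. As $U\to0$, every family of molecules of class $1$ satisfies*

$$d=\frac{2+o(1)}{\kappa}\,\ln\frac1{|U|},\qquad\kappa=\sqrt{2(\alpha-\Lambda)} .$$

*Along subsequences, the molecule converges around each of its two centres to a stationary free bubble of mass $M$, with opposite signs of $\phi$.*

*Proof.* By Theorem 1(a), the stationary limit cannot be of class $1$. So it is a free bubble, and $L\to\infty$. It suffices to work along a subsequence. By (7) and $\alpha\le3$, we have $\kappa\to\kappa_*\in(0,2)$.

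We first derive the balance of forces on the mirror line. Put

$$\ell=\tfrac12(|\nabla\psi|^2+|\nabla v|^2)+V-\Lambda v^2-U\eta\theta_x .$$

The field equations imply

$$\partial_y\big(|\psi_y|^2+v_y^2-\ell\big)+\partial_x\big(u_xu_y+(u^2\theta_x-U\eta)\theta_y+v_xv_y\big)=0 .$$

The $x$-integral of the first bracket is independent of $y$ and integrable in $y$, so it vanishes. On $y=0$ we have $\psi_y=v=0$, and hence

$$\int_{y=0}v_y^2\,dx=\int_{y=0}\big(|\psi_x|^2+\eta^2-2U\eta\theta_x\big)\,dx.\tag{13}$$

The left side is the out-of-phase repulsion. Let $r_\pm$ be the distances to the two centres, and fix a small $\varepsilon>0$. For $y>0$ and $r_+>R_\varepsilon$ we have $\Delta v=qv$, with $\sqrt q$ within $\varepsilon/2$ of $\kappa_*$.

An exponential in $r_+$ is then an upper barrier for $v$. A lower barrier is $c\,[K_0(\kappa'r_+)-K_0(\kappa'r_-)]$, where $K_0$ is the modified Bessel function and $\kappa'=\kappa_*+\varepsilon$. This barrier vanishes on $y=0$, and its $y$-derivative there is $2c\kappa'K_1(\kappa'r_+)L/r_+$. With gradient estimates for the upper bound, we get

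$$c_\varepsilon e^{-2(\kappa_*+2\varepsilon)L}\le\int_{y=0}v_y^2\,dx\le C_\varepsilon e^{-2(\kappa_*-2\varepsilon)L}.\tag{14}$$

The right side of (13) is the attraction. It is at least $\frac12\int_{y=0}|\psi_x|^2dx$, which is at least $cU^2L^{-3}$ by Lemma 3.

For an upper bound, put $h=1-u$ and $\mathcal L=-\frac12\Delta+u(1+u)$. By (9),

$$h=h_1+h_2,\qquad h_1=\mathcal L^{-1}(\alpha uv^2),\qquad h_2=\mathcal L^{-1}\big[u\big(\tfrac12|\nabla\theta|^2-U\theta_x\big)\big].$$

Equation (10) gives $\|h_2\|_{H^2}\le CU^2$. Far from the centres $u(1+u)$ is close to $2$, so comparison gives

$$|h_1|+|\nabla h_1|\le C(e^{-\sigma r_+}+e^{-\sigma r_-})\qquad\text{for every }\sigma<\min(2,2\kappa_*).$$

Because $\kappa_*<2$, we can take $\sigma>\kappa_*$. By (10) and the trace inequality, the right side of (13) is then at most $CU^2+Ce^{-2\sigma'L}$ for a fixed $\sigma'>\kappa_*$.

For small $\varepsilon$, this exponential is negligible compared with the lower bound in (14). Thus

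$$e^{-2(\kappa_*+2\varepsilon)L}\le C_\varepsilon U^2,\qquad U^2L^{-3}\le C_\varepsilon e^{-2(\kappa_*-2\varepsilon)L}.$$

Taking logarithms and letting $\varepsilon\to0$ gives $\kappa_*L/\ln(1/|U|)\to1$. ∎

***Conclusions.*** The planar immiscible mixture supports exact soliton molecules with positive binding energy. At rest, energy-minimizing out-of-phase pairs occur only for $\alpha>3$, where heavy bubbles also form rings of every even size. In slow motion, pairs exist throughout the immiscible regime at every mass above the Townes threshold. For $\alpha\le3$ the speed sets their bond length.

Three limitations remain. Stability is proved for the set of minimizers and within its symmetry class, so perturbations that break the phase opposition are not covered. The speed $U_0$ is not explicit. Theorem 1(a) concerns minimizers and does not exclude other stationary solutions.
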